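# Separating the edges of a graph with 3n paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $n$-vertex graph has a strongly separating path system of size at most $3n$. The best previous bound was $7.75n$. For bipartite graphs we obtain $2n$. For graphs of linear minimum degree we obtain $(1+o(1))n$, which is asymptotically best possible.

## 1. Introduction

A family of paths in a graph $G$ is *weakly separating* if, for any two distinct edges, some path contains exactly one of them. It is *strongly separating* if, for every ordered pair $(e,e')$ of distinct edges, some path contains $e$ but not $e'$. Let $f(G)$ and $\operatorname{ssp}(G)$ be the minimum sizes of such families, so that $f(G)\le \operatorname{ssp}(G)$. Throughout, $G$ is a simple graph on $n$ vertices.

**Previous results.** Falgas-Ravry, Kittipassorn, Korándi, Letzter and Narayanan [5] conjectured that $f(G)=O(n)$, and suggested that even $(1+o(1))n$ might hold. They showed that $f(K_n)\ge n-1$, and that $f(G)\le 122n/\alpha^2$ when $G$ has minimum degree at least $\alpha n$ and $n$ is large. Balogh, Csaba, Martin and Pluhár [1] conjectured a linear bound for $\operatorname{ssp}$.

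Letzter [9] proved $\operatorname{ssp}(G)=O(n\log^* n)$. Bonamy, Botler, Dross, Naia and Skokan [2] settled both conjectures with the bound $19n$, and asked whether $2n$ paths always suffice. Liu, Xu and Yang [10] improved the bound to $10n$, and Cranston, Noyman and Yu [3] improved it to $7.75n$. To my knowledge this is the best general bound for either kind of separation.

Among dense graphs, Fernandes, Mota and Sanhueza-Matamala [6] proved $\operatorname{ssp}(G)\le(1+o(1))n$ for those that are almost regular and robustly connected. Kontogeorgiou and Stein [8] proved $\operatorname{ssp}(K_n)\le n+9$.

**New results.**

**Theorem 1.** *Every $n$-vertex graph $G$ satisfies $\operatorname{ssp}(G)\le 3n$.*

**Theorem 2.** *Every bipartite $n$-vertex graph $G$ satisfies $\operatorname{ssp}(G)\le 2n$.*

**Theorem 3.** *For all $\alpha,\varepsilon>0$ and all sufficiently large $n$, every $n$-vertex graph $G$ with minimum degree at least $\alpha n$ satisfies $\operatorname{ssp}(G)\le(1+\varepsilon)n$.*

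Theorem 2 answers the question of [2] for bipartite graphs. For general graphs that question remains open. Theorem 3 replaces the constant $122/\alpha^2$ of [5] by $1+o(1)$, with no regularity or connectivity assumption. Complete graphs show that this is best possible, even for weak separation.

**Methods.** Theorems 1 and 2 have elementary, self-contained proofs. We cover the edges twice by paths whose edges are nested with respect to a vertex order. The rule for extending these paths is the one in Perles's zigzag argument (see [7]). A second family, built along a depth-first search tree, separates the remaining pairs. The two families play roles similar to the sum and distance classes of [10], which build on the nested matchings of [2]. We do not use Pósa rotations.

The proof of Theorem 3 adapts the hypergraph encoding of [6] to irregular graphs. It also uses the idea from [5] of joining up matchings through a reserved subgraph.

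A family of paths *isolates* an edge $e$ if some member contains $e$, and $e$ is the only edge common to all members containing it. Adding paths preserves this property. In each theorem we construct a family that isolates every edge, and such a family is strongly separating.

## 2. Spirals and bipartite graphs

Fix a linear order on $V(G)$. The *interval* of an edge $ab$ with $a<b$ is $[a,b]$.

Consider an edge traversed from $v$ to $w$. If $w$ has a neighbour strictly between $v$ and $w$, let $x$ be the one closest to $v$, and call $(w,x)$ the *successor* of $(v,w)$. A directed edge $(w,x)$ has at most one predecessor. It has none exactly when $x$ is the farthest neighbour of $w$ on that side of $w$.

Taking a successor strictly shrinks the interval. Hence the directed edges are partitioned into maximal sequences of successors, which we call *spirals*. Each new vertex of a spiral lies strictly inside the interval of the previous edge, while no earlier vertex does. So every spiral is a path, and every edge lies in exactly two spirals, one for each direction.

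At most two spirals start at a vertex $w$:

- If $w$ has a smaller neighbour, there is a spiral $L_w$, all of whose vertices are at most $w$.
- If $w$ has a larger neighbour, there is a spiral $R_w$, all of whose vertices are at least $w$.

Call two distinct edges *twins* if they lie in the same two spirals.

**Lemma 4.** *Any pair of twins can be written as $ab$ and $a'b'$ with $a<a'<b'<b$. If moreover $b'$ immediately precedes $b$ in the order, then $a'b$ is an edge.*

*Proof.* The two intervals are nested, say $[a',b']\subset[a,b]$. Thus $a'b'$ comes after $ab$ in both spirals. One spiral traverses $ab$ from $a$ to $b$ and never returns to $a$. The other traverses it from $b$ to $a$ and never returns to $b$. Hence $a<a'<b'<b$.

In the spiral that goes from $a'$ to $b'$, the vertex $x$ before $a'$ is a neighbour of $a'$ with $b'<x\le b$. This gives the second assertion. ∎

**Proof of Theorem 2.** Let the vertex classes be $X$ and $Y$, and order the vertices with $X$ before $Y$. Every vertex has neighbours on at most one side, so there are at most $n$ spirals. Reversing the order within $X$ gives a second family of at most $n$ spirals.

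By Lemma 4, twins in the first order have the form $xy,x'y'$ with $x<x'<y'<y$. Their intervals are not nested in the second order, so they are not twins there. Thus the two families together isolate every edge. ∎

## 3. General graphs

To prove Theorem 1 we may treat components separately, so let $G$ be connected with $n\ge2$. Take a depth-first search tree $T$ and order the vertices by time of discovery. A vertex counts as its own ancestor. We use three standard facts:

- Every edge of $G$ joins a vertex to one of its ancestors.
- Ancestors precede their proper descendants.
- The first child of a vertex immediately follows it.

Spirals and twins refer to $G$ with this order.

Scan the vertices in order, and pair each still unpaired vertex that has a child with its first child. Let $I$ be the set of vertices left unpaired. They have no children. Call an edge of $G$ a *chord* if it is not an edge of $T-I$. In particular, tree edges leading to $I$ are chords.

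**Lemma 5.** *There is a family $\mathcal A$ of at most $2n-|I|$ paths such that every edge lies in exactly two members, and any two edges lying in the same two members are chords and are twins.*

**Lemma 6.** *There is a family $\mathcal B$ of at most $n+|I|$ paths that covers every chord, and in which no path contains two chords that are twins.*

These lemmas imply Theorem 1. Indeed, suppose that both members of $\mathcal A$ through $e$ contain another edge $e'$. Then $e$ and $e'$ are twin chords, so some member of $\mathcal B$ contains $e$ and avoids $e'$. Hence $\mathcal A\cup\mathcal B$ isolates every edge, and it has at most $3n$ members.

### 3.1. Proof of Lemma 5

Start with the spirals. A vertex $w\in I$ has no larger neighbour, so $R_w$ does not exist. For $w\notin I$, let $R_w$ be the one-vertex path $w$ if it does not already exist. We now have at most $2n-|I|$ paths.

Let $vw$ be an edge of $T-I$, with $v$ the parent of $w$. Then $v$ is the largest of the smaller neighbours of $w$, so the spiral that goes from $v$ to $w$ ends there. Remove this last edge from that spiral and attach it to the start of $R_w$. Do this for every edge of $T-I$.

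The resulting members are paths, since $R_w$ had no vertex below $w$. Every edge still lies in two members, and the members containing a given chord are unchanged.

It remains to check that the two members containing an edge $vw$ of $T-I$ share no other edge. One is the modified $R_w$, whose other edges have both ends at least $w$. The other comes from the spiral $S$ that goes from $w$ to $v$. The interval of each edge of $S$ contains $[v,w]$ or is contained in it, so that edge has an end below $w$. If an edge was attached to $S$, then $S=R_t$ with $t\le v$, and that edge also has an end below $w$. Thus the two members share only $vw$. ∎

### 3.2. Proof of Lemma 6

For each $p\in I$, add a pendant child of $p$, place it immediately after $p$, and pair it with $p$. Then add a least vertex $0$, make it the parent of the root, and join it to every other vertex. In this proof, adjacency and ancestry refer to the enlarged graph and tree. Chords and twins still refer to $G$.

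The $n+|I|$ nonzero vertices are partitioned into *blocks* $\{p,c\}$, where $c$ is a child of $p$ and immediately follows $p$.

We grow paths at one end, called the *head*. The paths work in *teams* of two, a *runner* and a *reserve*. A runner covers edges by stepping into the current block and out again to a smaller vertex. The reserve takes over when the runner may already have visited that block. To *switch* a team is to interchange the two roles.

Initially, each vertex $y\ne0$ holds a team consisting of two copies of the one-vertex path $y$. The reserve copy is called the *placeholder* of $y$. Placeholders will be discarded without being extended, and no further paths will be created. So we will end with $n+|I|$ paths.

We treat the blocks from last to first, one per round. Let $U$ consist of $0$ and the vertices of the untreated blocks. At the start of every round, each $y\in U\setminus\{0\}$ holds exactly one team, which satisfies the following.

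> **(I1)** The head of each of its paths lies in $U$ and is the least vertex of that path. The head of the runner is $y$.
>
> **(I2)** Every vertex of the runner that lies in $U$ is an ancestor of the head of the reserve.

These conditions hold initially. A team that reaches $0$ *retires*. Its paths are kept but never extended again.

#### One round

Let $X=\{p,c\}$ be the last block in $U$. The only descendants of $p$ in $U$ are $p$ and $c$.

**Step 0: recycle two teams.** Dissolve the teams at $p$ and $c$. By (I1) and (I2), their four paths have heads in $X$. At least two have head $c$, and at least one has head $p$.

For each $z\in X$, remove from these four a path with head $z$, choosing the placeholder of $z$ if it is among them. If it is not among them, substitute the removed path for that placeholder in whichever team holds it, retired or not. In either case discard the placeholder. The invariants for the other teams are unaffected.

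The two remaining paths form the *new team*. We choose its runner to have head $c$. No remaining path with head in $X$ is a placeholder.

**Step 1: list the neighbours.** List, in decreasing order, the vertices of $U\setminus X$ that have a neighbour in $X$. They are all ancestors of $p$, and the last is $0$. Give $0$ type $\mathsf F$. Give every other listed vertex a type according to the head of its team's reserve:

- type $\mathsf C$ if that head is $c$;
- type $\mathsf P$ if that head is $p$;
- type $\mathsf F$ if that head is outside $X$.

Suppose $u$ has type $\mathsf C$ and only one neighbour in $X$, or has type $\mathsf P$ and is not adjacent to $c$. We *settle* every such $u$ as follows. Extend its reserve along $c\,u$, $c\,p\,u$ or $p\,u$, as appropriate. Then switch the team and delete $u$ from the list. The team stays at $u$, and the only edge between $u$ and $X$ is covered.

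Every remaining vertex of type $\mathsf C$ or $\mathsf P$ is adjacent to $c$.

**Step 2: exchange some reserves.** Call a vertex $w$ of type $\mathsf P$ *awkward* if the next vertex in the list is not adjacent to $c$. That next vertex necessarily has type $\mathsf F$.

For each awkward $w$, consider the maximal run of consecutive type $\mathsf C$ vertices immediately before $w$. These runs are disjoint.

- If the run is empty, give $w$ a new type $\mathsf K$.
- Otherwise, let $v$ be the first vertex of the run. Exchange the reserves of the teams at $v$ and $w$. Give $v$ type $\mathsf K$ and $w$ type $\mathsf C$. If $w$ is not adjacent to $p$, settle it.

The list now has the following properties.

**(a)** A vertex of type $\mathsf C$ is adjacent to both $p$ and $c$, and its reserve has head $c$.

**(b)** A vertex of type $\mathsf P$ is adjacent to $c$, and so is the next vertex. Its reserve has head $p$.

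**(c)** A vertex of type $\mathsf K$ is adjacent to $c$, and its reserve has head $p$. It is first in the list, or is preceded by a vertex of type $\mathsf F$ or $\mathsf P$. It is followed by a possibly empty run of type $\mathsf C$ vertices, and then by a type $\mathsf F$ vertex adjacent to $p$ but not to $c$.

For the claim about the predecessor in (c), note that before Step 2 it did not have type $\mathsf C$, by maximality of the run. It was not awkward either, because the vertex after it is adjacent to $c$.

**Step 3: move the teams.** For a listed vertex $u$, define two neighbours of $u$ in $X$:

$$
\operatorname{in}(u)=\begin{cases}c&\text{if $u$ is adjacent to $c$,}\\ p&\text{otherwise,}\end{cases}
$$

$$
\operatorname{out}(u)=\begin{cases}c&\text{if $u$ has type $\mathsf K$ or is not adjacent to $p$,}\\ p&\text{otherwise.}\end{cases}
$$

The new team moves to the first listed vertex $u_1$. Its runner is extended along $c,\operatorname{out}(u_1),u_1$. Here and below, a vertex written twice in succession is visited once.

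Simultaneously, the team at each listed $u\neq 0$ moves to the next listed vertex $u'$ according to the table. The notation $uTu'$ denotes the tree path from $u$ to its ancestor $u'$.

| Type of $u$ | Case | Extension of runner | Extension of reserve | Then switch? |
|---|---|---|---|---|
| $\mathsf F$ | always | $u,\operatorname{in}(u),\operatorname{out}(u'),u'$ | none | no |
| $\mathsf P$ | $u'$ not adjacent to $p$ | $u,c,u'$ | none | no |
| $\mathsf P$ | $u'$ adjacent to $p$ | $u,c,u'$ | $p,u'$ | yes |
| $\mathsf C$ | $u'$ not adjacent to $p$ | none | $c,\ uTu'$ | yes |
| $\mathsf C$ | $u'$ adjacent to $p$ | none | $c,u,p,u'$ | yes |
| $\mathsf K$ | $u$ not adjacent to $p$ | none | $p,u'$ | yes |
| $\mathsf K$ | $u$ adjacent to $p$ | none | $p,\ uTu'$ | yes |

All the edges used exist, by (a), (b) and (c).

**Step 4: clear the block.** In every unretired team whose reserve still has its head in $X$, extend the reserve along the tree to the parent of $p$. Replace $U$ by $U\setminus X$.

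#### Verification

In the next three checks, $U$ denotes the set at the start of the round.

**The extensions produce paths.** Each path is extended at most once in a round. Before any extension, the invariants give the following.

- A path with head $c$ contains no other vertex of $U$.
- A path with head $p$ contains no vertex of $U\setminus X$.
- The runner at $u$ contains no vertex smaller than $u$.
- The runner at a type $\mathsf F$ vertex avoids $X$.
- The runner at a type $\mathsf P$ vertex avoids $c$.

The last two statements use (I2). Teams that still have these types in Step 3 took no part in an exchange. It follows that no extension repeats a vertex.

**The invariants persist.** Each vertex of $U\setminus(X\cup\{0\})$ again holds exactly one team. Every extension ends at a new least vertex, so (I1) holds after Step 4. For (I2), consider an unretired team that was changed in Steps 1–4.

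- Suppose it was switched. This includes every team involved in an exchange. The vertices of its new runner in $U\setminus X$ were all added in this round. In every case they are ancestors of the final head of the old runner, which is now the reserve.
- Suppose it moved from a type $\mathsf F$ vertex $u$. Its runner gained only one vertex outside $X$, namely the ancestor $u'$ of $u$. Its reserve did not move.
- Otherwise, its reserve moved to the parent of $p$ in Step 4. All vertices of its runner in $U\setminus X$ are proper ancestors of $p$.

Thus (I2) holds in each case.

**Every chord is covered.** The ends of a chord lie in different blocks. So it suffices to show that the round covers all edges between $X$ and $U\setminus(X\cup\{0\})$. Settled vertices have been dealt with. Let $u\ne0$ be listed in Step 3.

Suppose $uc$ is an edge. If $u$ has type $\mathsf F$, $\mathsf P$ or $\mathsf C$, the team leaving $u$ uses it. If $u$ has type $\mathsf K$, then by (c) the arriving team is the new team or comes from a vertex of type $\mathsf F$ or $\mathsf P$. That team uses $cu$.

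Suppose $up$ is an edge. There are three cases.

- If $u$ has type $\mathsf K$, the team leaving $u$ uses it.
- If $u$ immediately follows a vertex of type $\mathsf K$, apply (c). Either $u$ has type $\mathsf F$ and is not adjacent to $c$, or $u$ has type $\mathsf C$ and the next vertex is adjacent to $p$. In both cases the team leaving $u$ uses $up$.
- Otherwise, the team arriving at $u$ uses $pu$.

**No path contains twin chords.** Neither $pc$ nor a tree edge between proper ancestors of $p$ is a chord. Hence a chord is added to a path only in the round of the block containing its larger end.

Suppose a path contains twin chords $ab$ and $a'b'$. By Lemma 4 we may assume $a<a'<b'<b$.

If $b$ and $b'$ lie in different blocks, then $ab$ was added in an earlier round than $a'b'$. Just before $a'b'$ was added, the head of the path was therefore at most $a$. In any extension, every vertex outside the current block that is incident with a new edge is at most the old head. This gives $a'\le a$, a contradiction.

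So $b'=p$ and $b=c$ for some block, and a single extension uses $a'p$ and $ac$ with $a<a'$. The only extension of this form is $u,p,c,u'$ in the first row of the table, with $u=a'$ and $\operatorname{in}(u)=p$. Then $a'$ is not adjacent to $c$. Since $p$ immediately precedes $c$, this contradicts Lemma 4.

**Returning to $G$.** After the last round we have $n+|I|$ paths. The vertex $0$ occurs only as an end of a path, and we delete it. The added children then have degree one in the remaining graph, so they too occur only as ends, and we delete them. No chord is lost. This proves Lemma 6, and hence Theorem 1. ∎

## 4. Graphs of linear minimum degree

In this section all parameters are fixed and $n\to\infty$. Besides Menger's theorem and the inequalities of Chernoff and McDiarmid, we use the following result. It is Theorem 1.2 of Ehard, Glock and Joos [4], specialised to uniformity $6$, $\delta=1/3$ and $0/1$ weights.

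**Theorem 7 ([4]).** *There is $\sigma>0$ such that the following holds for all large $\Delta$. Let $\mathcal H$ be a $6$-uniform hypergraph with at most $\Delta^3$ edges and maximum degree at most $\Delta$, in which any two vertices lie in at most $\Delta^{2/3}$ edges. Let $\mathcal W$ be a family of at most $\Delta$ subsets of $E(\mathcal H)$, each of size at least $\Delta^{4/3}$. Then $\mathcal H$ has a matching $\mathcal M$ with*

$$|\mathcal M\cap W|=(1\pm\Delta^{-\sigma})|W|/\Delta\qquad\text{for all }W\in\mathcal W.$$

### 4.1. Connecting through random sets

**Lemma 8.** *Let $\kappa,\rho\in(0,1)$, and put $L=\lceil2/\kappa\rceil$ and $\beta=\kappa\rho^{2L+1}/5$. Let $H$ be a $\kappa n$-connected graph on at most $n$ vertices. Form $\Gamma\subseteq E(H)$ and $A\subseteq V(H)$ by including edges and vertices independently, each with probability at least $\rho$.*

*With probability $1-e^{-\Omega(n)}$, the following holds. For all distinct vertices $x,y$ and every set $B$ of at most $\beta n$ vertices, $\Gamma$ contains an $x$–$y$ path with at most $L$ internal vertices, all in $A\setminus B$.*

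*Proof.* There are at least $\kappa n$ internally disjoint $x$–$y$ paths. At least $\kappa n/2$ of them have at most $L$ internal vertices. Each of these has its edges in $\Gamma$ and its interior in $A$ with probability at least $\rho^{2L+1}$, independently.

By Chernoff's inequality and a union bound, with the stated probability more than $\beta n$ of them do so, for every pair $x,y$. The set $B$ cannot meet all their interiors. ∎

### 4.2. Isolating almost all edges

**Lemma 9.** *Let $\kappa,\gamma\in(0,1/2)$ and let $n$ be large. Let $H$ be a $\kappa n$-connected graph on $m\le n$ vertices. Then some family of at most $m+2\gamma n$ paths of $H$ isolates all edges outside a subgraph of maximum degree at most $2\gamma n$.*

*Proof.* Put $K=\lceil1/\gamma\rceil$, and let $N$ be the least multiple of $K$ that is at least $(1+\gamma)m$. Then $N\le m+2\gamma n$. We construct paths $P_1,\dots,P_N$.

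Call a pair $\{i,j\}\subseteq[N]$ *admissible* if $i\not\equiv j\pmod K$. The number of admissible pairs is

$$D=(1-1/K)N^2/2\ \ge\ (1-\gamma)(1+\gamma)^2m^2/2\ \ge\ e(H),$$

and each $i$ lies in $2D/N$ of them. Take $L$ and $\beta$ from Lemma 8 with $\rho=\gamma/K$. Fix an integer $Q\ge\max(2L/\beta,\,2/\gamma)$, and put $\theta=1-1/Q$.

**Random choices.** Assign each edge of $H$ independently to one of the sets $\Gamma_a$ ($a\in\mathbb Z_K$), with probability $\gamma/K$ each, or otherwise to a spanning subgraph $H_0$. Put

$$p_v=(1-\gamma)d_H(v)/N,$$

so that $\kappa/4\le p_v\le1-\gamma$.

Independently for all $i\in[N]$ and $v\in V(H)$, choose a *level* $\lambda_i(v)$. It takes each value in $[Q]$ with probability $p_v/Q$, and is undefined otherwise. Let $V_i$ be the set on which $\lambda_i$ is defined.

With high probability the following hold:

1. $d_{H_0}(v)=(1+o(1))p_vN$ for all $v$.
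2. $|V_i|=(1+o(1))\sum_vp_v=(1+o(1))\,2e(H_0)/N$ for all $i$.
3. For every $i$, the conclusion of Lemma 8 holds with $\Gamma=\Gamma_{i\bmod K}$ and $A=V(H)\setminus V_i$.

**An auxiliary hypergraph.** Condition on any $H_0$ satisfying property 1. An edge $e=uv$ of $H_0$ *fits* $i$ if $u,v\in V_i$ and $|\lambda_i(u)-\lambda_i(v)|=1$. This has probability

$$q_e=2\theta p_up_v/Q.$$

Let $\tau=\min_e q_e^2$, which is bounded below by a positive constant.

The vertices of $\mathcal H$ are the edges of $H_0$, the admissible pairs, and the *slots* $(i,v,+)$ and $(i,v,-)$. If $uv$ fits $i$ and $\lambda_i(u)=\lambda_i(v)+1$, its two $i$-slots are $(i,v,+)$ and $(i,u,-)$.

Suppose $e$ fits both members of an admissible pair $\{i,j\}$. With probability $\tau/q_e^2$, decided by an independent coin, include the hyperedge consisting of $e$, $\{i,j\}$, the two $i$-slots of $e$ and the two $j$-slots of $e$. Overall, each choice of $e$ and an admissible pair gives a hyperedge with probability exactly $\tau$.

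The expected degree of an edge $e$ is therefore $\tau D$. That of an admissible pair is $\tau e(H_0)\le\tau D$.

For a slot $(i,v,\pm)$, condition on $\lambda_i(v)$. The degree is zero unless $v\in V_i$ and $\lambda_i(v)\pm1\in[Q]$. In that case each edge $e=uv$ and each $j$ with $\{i,j\}$ admissible contribute with probability

$$\frac{p_u}{Q}\cdot q_e\cdot\frac{\tau}{q_e^2}=\frac{\tau}{2\theta p_v}.$$

So the conditional expected degree of the slot is

$$d_{H_0}(v)\cdot\frac{2D}{N}\cdot\frac{\tau}{2\theta p_v}=(1+o(1))\frac{\tau D}{\theta}.$$

Each of these degrees is a function of independent levels and coins, with $\lambda_i(v)$ fixed in the case of a slot. Among the variables on which it depends, $O(n)$ can change it by $O(n)$, and the other $O(n^2)$ can change it by at most $1$. By McDiarmid's inequality, a deviation of $n^{7/4}$ has probability $e^{-\Omega(\sqrt n)}$.

Hence we can fix an outcome in which properties 1–3 hold and all degrees are within $n^{7/4}$ of the values computed above. The maximum degree of $\mathcal H$ is then at most some

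$$\Delta=(1+o(1))\tau D/\theta=\Theta(n^2).$$

A hyperedge is determined by four parameters $u,v,i,j$, and any two of its vertices fix at least three of them. Thus $\mathcal H$ has $O(n^4)$ hyperedges and all its codegrees are $O(n)$.

**The matching.** Apply Theorem 7 to the following sets, all of size $\Theta(n^3)$.

- For each $v$, take the hyperedges whose graph edge is incident with $v$. There are $(1+o(1))d_{H_0}(v)\tau D$ of them.
- For each $i$, take the hyperedges whose admissible pair contains $i$. There are $(1+o(1))(2D/N)\tau e(H_0)$ of them.

The resulting matching labels some edges of $H_0$ by distinct admissible pairs. Each vertex $v$ is incident with $(1+o(1))\theta d_{H_0}(v)$ labelled edges. So the unlabelled edges of $H$ form a graph of maximum degree at most

$$\gamma n+n/Q+o(n)\le2\gamma n.$$

Let $F_i$ be the graph on $V_i$ formed by the edges whose label contains $i$. Each slot is used at most once, so a vertex of $F_i$ has at most one neighbour on the level above and at most one on the level below. Thus $F_i$ is a disjoint union of paths. Moreover,

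$$e(F_i)=(1+o(1))\,\theta\cdot 2e(H_0)/N=(1+o(1))\theta|V_i|,$$

so $F_i$ has at most $2n/Q$ components.

Using property 3, join these components one at a time into a path $P_i$. The connections use edges of $\Gamma_{i\bmod K}$ and have disjoint interiors outside $V_i$. This is possible because they use at most $2Ln/Q\le\beta n$ internal vertices in total.

If $e$ has label $\{i,j\}$, then $E(H_0)$, $\Gamma_{i\bmod K}$ and $\Gamma_{j\bmod K}$ are pairwise disjoint. Therefore

$$E(P_i)\cap E(P_j)=E(F_i)\cap E(F_j)=\{e\}.$$

So every labelled edge is isolated. ∎

### 4.3. The remaining edges

**Lemma 10.** *For every $\mu\in(0,1)$ there is $\xi_0>0$ such that the following holds for large $n$. Suppose $V(G)$ is partitioned into $k$ sets, each inducing a $\mu n$-connected graph. Let $s\le\xi_0n$ be a positive integer, and let $F\subseteq G$ have at most $s^2$ edges and maximum degree $d$. Then some family of at most $12k^2(d+s)$ paths of $G$ isolates every edge of $F$.*

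*Proof.* Take $L$ and $\beta$ from Lemma 8 with $\kappa=\mu$ and $\rho=1/3$, and put $\xi_0=\beta/(L+2)$. A random partition gives $E(G)=\Gamma_1\cup\Gamma_2\cup\Gamma_3$ such that each $\Gamma_t$ satisfies the conclusion of Lemma 8 inside each part, with $A$ the whole part.

Divide the edges of $F$ into at most $3k^2$ classes, according to the set $\Gamma_t$ containing the edge and the parts containing its ends. Consider one class, which by symmetry we may assume lies in $\Gamma_1$.

Colour this class greedily twice, with $2(d+s)$ colours each time. In both colourings, require each colour to form a matching of size at most $s$. In the second, also require edges with the same first colour to receive different colours. When an edge is coloured, fewer than $2d$ colours are excluded by adjacency, at most $s$ by the size limit, and fewer than $s$ by the last requirement. So both colourings exist.

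Each resulting matching lies inside one part or between two fixed parts. In the latter case, traverse its edges in alternating directions. In either case, consecutive edges can be joined inside a part, and doing this greedily uses at most $(L+2)s\le\beta n$ vertices.

In this way, extend each matching of the first colouring to a path using $\Gamma_2$, and each matching of the second colouring using $\Gamma_3$. The two paths through an edge of the class share only that edge. We use at most $4(d+s)$ paths per class. ∎

### 4.4. Proof of Theorem 3

We may assume $\alpha<1$. Choose constants

$$1/n\ll\gamma\ll\xi\ll\mu\ll\alpha,\varepsilon,$$

each sufficiently small in terms of those to its right.

Start with $Z=\varnothing$. While some component of $G-Z$ can be disconnected by deleting fewer than $\mu n$ vertices, add those vertices to $Z$. Each step increases the number of components. As long as $|Z|\le\alpha n/2$, every component has more than $\alpha n/2$ vertices, so there are fewer than $2/\alpha$ components. Since $\mu\ll\alpha$, the process stops within $2/\alpha$ steps, with $|Z|\le2\mu n/\alpha$.

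Let $W_1,\dots,W_k$ be the vertex sets of the final components. Then $k\le2/\alpha$, and each $G[W_j]$ is $\mu n$-connected.

Adding a vertex with at least $r$ neighbours to an $r$-connected graph preserves $r$-connectivity. Every vertex of $Z$ has at least $\alpha^2n/4\ge\mu n$ neighbours in some $W_j$. Assigning it to such a set gives a partition of $V(G)$ as required by Lemma 10.

Let $Z_j$ be the set of vertices of $Z$ with at least $\gamma n$ neighbours in $W_j$. Then $H_j=G[W_j\cup Z_j]$ is $\gamma n$-connected. Apply Lemma 9 to each $H_j$, with $\kappa=\gamma$, and apply the construction of Theorem 1 to $G[Z]$. Together these use at most

$$n+k|Z|+2k\gamma n+3|Z|$$

paths.

Let $F$ consist of the edges not yet isolated. Each is left over in some $H_j$, or joins $Z\setminus Z_j$ to $W_j$ for some $j$. Therefore

$$e(F)\le2k\gamma n^2\qquad\text{and}\qquad\Delta(F)\le|Z|+2k\gamma n.$$

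Since $\gamma\ll\xi\ll\mu$, Lemma 10 applies with $s=\lfloor\xi n\rfloor$. The total number of paths is at most

$$n+(k+3)|Z|+2k\gamma n+12k^2\bigl(|Z|+2k\gamma n+\xi n\bigr)\le(1+\varepsilon)n.$$

These paths isolate every edge of $G$. ∎
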